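\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\x}{\vc{x}}
\newcommand{\s}{\vc{s}}
\newcommand{\e}{\vc{e}}
\newcommand{\dl}{\boldsymbol{\delta}}
\newcommand{\spec}{\mathcal{Z}}
\newcommand{\exec}{\mathcal{E}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\reach}{\Rightarrow}

\title{The Time Complexity of Output-Oblivious\\ Stochastic Chemical Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic Chemical Reaction Network (CRN) is \emph{output-oblivious} if no reaction uses its output as a reactant. The functions $f:\N^d\to\N$ that such CRNs stably compute with a leader were characterized by Chugg, Hashemi and Condon for $d=2$, and by Severson, Haley and Doty for all $d$. We strengthen these characterizations by determining how quickly the functions can be computed. For every $d$, a function is computable by an output-oblivious CRN in sublinear expected time if and only if it is increasing and \emph{orthant-affine} (affine once we fix which inputs reach some threshold and the values of those that do not). These functions can be computed in time $O(\log^2 n)$, and the optimal time for every other output-oblivious function is $\Theta(n)$. In particular, output-oblivious CRNs are exponentially slower than unrestricted ones at converging to $\min(x_1,x_2)$, which answers a question of Chugg et al. The lower bound applies to the stabilization time of arbitrary CRNs and population protocols with a leader, a case left open by Belleville, Doty and Soloveichik.
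\end{abstract}

\section{Introduction}

Stochastic Chemical Reaction Networks (CRNs) describe molecules that react at random in a well-mixed solution. Like the closely related population protocols~\cite{AADFP}, they can be viewed as distributed programs whose inputs and outputs are molecular counts. A CRN computes \emph{stably} if no order of reactions can prevent it from settling on the correct answer. The predicates and functions computable in this way are the semilinear ones~\cite{AAER,CDS}.

A CRN that consumes its own output is hard to use as a module, since a downstream CRN may take output molecules that were going to be withdrawn. This motivates \emph{output-oblivious} CRNs, in which the output is never a reactant. Chugg, Hashemi and Condon~\cite{CHC} proved that a semilinear function of two inputs has an output-oblivious CRN with a leader exactly when it is increasing and is either grid-affine or a minimum of finitely many fissure functions. Severson, Haley and Doty~\cite{SHD} gave a characterization for any number of inputs. Hashemi, Chugg and Condon~\cite{HCC} settled the leaderless case, and Chalk et al.~\cite{CKRS} treated continuous CRNs.

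These characterizations place no bound on time. Consider the CRN $X_1+X_2\to Y$, which computes $\min(x_1,x_2)$. If $x_1=x_2$ and there are $n$ molecules initially, the last two inputs need expected time $\Theta(n)$ to find each other. A CRN that may consume its output can do far better. With a leader, every semilinear function can be stably computed so that the output converges in expected time $O(\log^5 n)$, by making a fast guess and correcting it in the rare event that it is wrong~\cite{AAE,CDS}. Chugg et al.~\cite[Section~5]{CHC} asked whether some function exhibits a provable gap between the two kinds of CRN. More generally, which functions can be computed both obliviously and quickly?

An output-oblivious CRN that has produced the right output can never change it, so this is a question about \emph{stabilization} time. Linear lower bounds on stabilization time are known for leader election~\cite{DS}, for majority~\cite{AAEGR}, and, by work of Belleville, Doty and Soloveichik~\cite{BDS}, for all predicates that are not eventually constant and all functions that are not eventually $\N$-linear. All of these bounds assume that there is no leader. Belleville et al.\ explicitly leave open whether a leader allows sublinear stabilization~\cite[Section~1.2]{BDS}.

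\subsection{Our Results}

We answer these questions for any number of inputs. Throughout, one leader is present initially, $n$ is the initial number of molecules, and time means expected time to stabilize. Formal definitions are in Section~\ref{sec:prelims}.

Fix a threshold $k$, and put two inputs in the same \emph{cell} if they agree after each coordinate is capped at $k$. We call $f$ \emph{orthant-affine} if, for some $k$, it is affine on every cell. For example, $(x_1-3)^+ + [x_1\ge 2]\,x_2$ is orthant-affine, while $\min(x_1,x_2)$ and $\lfloor x_1/2\rfloor$ are not. Here $z^+=\max(z,0)$, and $[\,\cdot\,]$ is $1$ or $0$ according to whether the condition holds. When $d=2$, the orthant-affine functions are the grid-affine functions of~\cite{CHC} whose grids are points, or lines and quadrants of period $1$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $f:\N^d\to\N$.
\begin{enumerate}
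\item[(a)] Some output-oblivious CRN stably computes $f$ in time $o(n)$ if and only if $f$ is increasing and orthant-affine. In that case time $O(\log^2 n)$ is achievable.
\item[(b)] If $f$ is any other output-oblivious function, then some output-oblivious CRN stably computes $f$ in time $O(n)$, and every CRN that stably computes $f$ needs time $\Omega(n)$.
\end{enumerate}
\end{theorem}

Thus the class described in~\cite{CHC,SHD} is exactly the class computable obliviously in linear time. It splits into a polylogarithmic part and a linear part, with nothing in between. The same proofs classify CRNs that may consume their output.

\begin{theorem}\label{thm:general}
Some CRN with a leader stably computes $f:\N^d\to\N$ in time $o(n)$ if and only if $f$ is orthant-affine. In that case time $O(\log^2 n)$ is achievable. Otherwise every CRN that stably computes $f$ needs time $\Omega(n)$.
\end{theorem}

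For semilinear $f$, the lower bound matches the $O(n)$ construction of Doty and Hajiaghayi~\cite{DH}. We also obtain the gap asked for in~\cite{CHC}, and a lower bound for population protocols with a leader.

\begin{corollary}\label{cor:gap}
Let $f$ be an output-oblivious function that is not orthant-affine, such as $\min(x_1,x_2)$ or $\lfloor x_1/2\rfloor$. Every output-oblivious CRN for $f$ needs expected time $\Omega(n)$ even to converge, whereas some unrestricted CRN for $f$ converges in expected time $O(\log^5 n)$.
\end{corollary}

\begin{corollary}\label{cor:pred}
Suppose that a finite-state population protocol with a leader stably decides a predicate that is not a Boolean combination of conditions $x_i\ge k$, such as majority or parity. Then it needs expected parallel time $\Omega(n)$ to stabilize.
\end{corollary}

Fast computation is not obvious even for $(x_1-1)^+$. If $x_1=2$ and another input is large, the two copies of $X_1$ are unlikely to meet each other or the leader in sublinear time. Yet the CRN must be certain that there are two of them before it releases a $Y$. In Section~\ref{sec:suff} we let one copy set itself aside and announce that it has done so. Any other copy that hears the announcement then has a proof that it is not alone. A randomized election, driven by the phase clock of Angluin, Aspnes and Eisenstat~\cite{AAE}, makes it likely that just one copy steps aside. A failed election costs time but never produces a wrong output.

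The lower bound, in Section~\ref{sec:nec}, starts from the method of~\cite{CCDS,DS,BDS}. A fast execution avoids reactions between two scarce molecules. It therefore exhibits reactions that can absorb a few extra inputs, provided that suitable reaction partners are available, and absorbing inputs in this way changes the output affinely. Without a leader, the partners can be obtained by running several executions side by side. With a leader this is not possible, because each execution needs the one leader. Our new step is to take each partner from a configuration at which it is abundant while all species that have yet to be shown absorbable have bounded counts. We then merge the resulting executions into one, using Jan\v{c}ar's well-quasi-order on Petri net runs~\cite{Jancar} and its amalgamation property (see Leroux and Schmitz~\cite{LS}).

Section~\ref{sec:prelims} gives definitions and two structural lemmas on orthant-affine functions. Section~\ref{sec:suff} proves the upper bounds and Section~\ref{sec:nec} the lower bounds. Some supporting proofs are in the appendix.

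\section{Preliminaries}\label{sec:prelims}

We first describe CRNs and their running time, and then the classes of functions that we need. Inequalities, minima and maxima of vectors are taken coordinatewise, and a scalar in such an expression stands for a constant vector. We write $\e_i$ for the $i$th unit vector and $\|\cdot\|$ for the sum of the coordinates.

\subsection{Chemical Reaction Networks and Time}

A CRN has a finite set $\spec$ of species and a finite set of reactions $\vc r\to\vc p$, where $\vc r,\vc p\in\N^\spec$. Each reaction has a positive rate constant, and its \emph{order} is $\|\vc r\|$. A \emph{configuration} is a vector $\vc c\in\N^\spec$. If $\vc c\ge\vc r$, the reaction can take $\vc c$ to $\vc c-\vc r+\vc p$ in one \emph{step}. An \emph{execution} is a finite sequence of steps, and we write $\vc c\reach\vc c'$ if some execution leads from $\vc c$ to $\vc c'$. Reachability is additive: $\vc c\reach\vc c'$ implies $\vc c+\vc v\reach\vc c'+\vc v$ for all $\vc v\in\N^\spec$.

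\medskip\noindent\textbf{Stable computation with a leader.}
We designate input species $X_1,\dots,X_d$, an output species $Y$ and a leader $L$. The initial configuration $\init(\x)$ consists of $x_i$ copies of each $X_i$ and one $L$. A configuration is \emph{stable} if no execution from it changes the count of $Y$. A \emph{computation} on $\x$ is an execution from $\init(\x)$ to a stable configuration. The CRN \emph{stably computes} $f$ if, whenever $\init(\x)\reach\vc c$, some stable configuration with $f(\x)$ copies of $Y$ is reachable from $\vc c$. In that case every computation on $\x$ ends with $f(\x)$ copies of $Y$. By additivity,
\begin{equation}\label{eq:down}
\text{if $\vc c\le\vc c'$ and $\vc c'$ is stable, then $\vc c$ is stable.}
\end{equation}
A CRN is \emph{output-oblivious} if $Y$ is not a reactant of any reaction. A function is output-oblivious if such a CRN stably computes it.

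\medskip\noindent\textbf{Time.}
We use standard stochastic kinetics in volume $n=1+\|\x\|$. If a reaction has order $m$ and rate constant $\kappa$, then each set of $m$ molecules that forms its reactants undergoes it at rate $\kappa n^{1-m}$. A CRN is \emph{bimolecular} if all orders are at most two. It has \emph{finite density} if all configurations reachable from $\init(\x)$ have $O(n)$ molecules. In statements about time we assume that a CRN has at least one of these two properties. The CRNs that we construct have both.

The \emph{stabilization time} is the first time at which a stable configuration is reached, or $\infty$ if this does not happen after finitely many steps. A CRN computes $f$ \emph{in time} $t(n)$ if its expected stabilization time is at most $t(n)$ on all inputs with $1+\|\x\|=n$. A \emph{ray} is a set $\{\x^0+\alpha\vc u:\alpha\in\N\}$ with $\x^0,\vc u\in\N^d$ and $\vc u\ne\vc 0$. A CRN \emph{needs time} $\Omega(n)$ if its expected stabilization time is at least a positive constant times $n$ at all sufficiently large points of some ray.

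The \emph{convergence time} is the first time from which the count of $Y$ remains equal to $f(\x)$. For an output-oblivious CRN the two times coincide. Indeed, the count of $Y$ cannot decrease, so it can never exceed $f(\x)$, and hence every reachable configuration with $f(\x)$ copies of $Y$ is stable.

\subsection{Semilinear, Quilt-Affine, and Orthant-Affine Functions}

A set is \emph{linear} if it has the form $\x^0+\N\vc u_1+\dots+\N\vc u_r$ for nonnegative integer vectors $\x^0,\vc u_1,\dots,\vc u_r$. It is \emph{semilinear} if it is a finite union of linear sets, or equivalently if it is definable in Presburger arithmetic~\cite{GS66}. A function is stably computable if and only if its graph is semilinear~\cite{CDS}, in which case we call the function semilinear.

A function $f$ is \emph{increasing} if $\x\le\x'$ implies $f(\x)\le f(\x')$. An increasing function $g:\N^d\to\Z$ is \emph{quilt-affine} if $g(\x)=\nabla\cdot\x+B(\x\bmod p)$ for some $\nabla\in\Q_{\ge0}^d$, some period $p\ge 1$ and some rational-valued function $B$.

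\begin{theorem}[{\cite[Theorem 5.2]{SHD}}]\label{thm:shd}
A function $f:\N^d\to\N$ is output-oblivious if and only if
(i) $f$ is increasing;
(ii) there are $k\in\N$ and quilt-affine $g_1,\dots,g_m$ with $f(\x)=\min_l g_l(\x)$ for all $\x\ge k$; and
(iii) every function obtained from $f$ by fixing one input to a constant is output-oblivious.
\end{theorem}

We use conditions (ii) and (iii) only for the $O(n)$ upper bound.

\begin{definition}[Orthant-affine function]
For $k\ge1$ and $\s\in\{0,\dots,k\}^d$, the \emph{cell} of $\s$ is $\{\x\in\N^d:\min(\x,k)=\s\}$. A function $f:\N^d\to\N$ is \emph{orthant-affine} if, for some threshold $k\ge 1$, its restriction to each cell is affine.
\end{definition}

The next two lemmas are proved in Appendix~\ref{app:structure}. The first is used in our fast construction, and the second locates the hard inputs. Write
\[
\Delta_{ij}f(\x)=f(\x+\e_i+\e_j)-f(\x+\e_i)-f(\x+\e_j)+f(\x),
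\]
where $i=j$ is allowed.

\begin{lemma}\label{lem:normal}
Let $f$ be orthant-affine with threshold $k$. There are functions $F,a_1,\dots,a_d$ from $\{0,\dots,k\}^d$ to $\N$ such that $a_i(\s)=0$ whenever $s_i<k$, and
\[
f(\x)=F(\s)+\sum_{i=1}^d a_i(\s)\,(x_i-k)^+,\qquad\text{where }\s=\min(\x,k).
\]
If $f$ is increasing, then so are $F,a_1,\dots,a_d$.
\end{lemma}

\begin{lemma}\label{lem:ray}
Let $f$ be semilinear but not orthant-affine. There are indices $i,j$ and a ray $\{\x^0+\alpha\vc u:\alpha\in\N\}$ with $u_i,u_j>0$ such that $\Delta_{ij}f\neq0$ at every point of the ray.
\end{lemma}

\section{Proof of Sufficiency in Theorem \ref{thm:main}}\label{sec:suff}

We first show that every output-oblivious function can be computed in linear time (Lemma~\ref{lem:linear}). We then build the fast CRN in two layers. A \emph{ledger} guarantees correctness and linear time from every reachable configuration (Lemma~\ref{lem:ledger}). A \emph{scheduler} makes the ledger finish quickly with high probability (Lemmas~\ref{lem:rounds} and~\ref{lem:fast}).

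\subsection{Linear Time}

A \emph{gate} for a function $\varphi$ is a bimolecular output-oblivious CRN with the following property. Suppose that its leader and $O(n)$ input molecules are supplied at arbitrary times, in volume $n$. Then it always contains $O(n)$ molecules. Moreover, from any configuration in which everything has been supplied, it reaches in expected time $O(n)$ a configuration where no reaction applies, having produced the number of outputs prescribed by $\varphi$.

\begin{lemma}\label{lem:gates}
There are gates for constants, $y_1+y_2$, $\min(y_1,y_2)$, $[y_1>0]\,y_2$, $(y-k)^+$ for each $k\in\N$, and every nonnegative quilt-affine function.
\end{lemma}

The proof is in Appendix~\ref{app:gates}. It saves time by letting inputs merge with one another instead of waiting for the leader, as in the linear-time constructions of~\cite{AAE,DH}.

\begin{lemma}\label{lem:linear}
Every output-oblivious function is stably computed in time $O(n)$ by a bimolecular output-oblivious CRN of finite density.
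\end{lemma}

\begin{proof}
Consider a fixed acyclic circuit of gates. Reactions $U\to U_1+\dots+U_r$ copy wires and distribute leaders, and they finish in expected time $O(\log n)$ once all copies of $U$ have arrived. Every wire carries $O(n)$ molecules. No gate is affected by the gates after it, since it never uses its own output. Taking the gates in topological order, we see that from any reachable configuration the circuit halts with the correct output in expected time $O(n)$.

It remains to express an output-oblivious $f$ as a circuit. We use induction on $d$ and the decomposition of Severson et al.~\cite{SHD}. For $d=0$ the function is constant. Otherwise take $k$ and $g_1,\dots,g_m$ from Theorem~\ref{thm:shd}, and put
\[
\bar f(\x)=f(\max(\x,k))=\min_l g_l\bigl(k+(\x-k)^+\bigr).
\]
Each function $\vc y\mapsto g_l(k+\vc y)$ is quilt-affine, and it is nonnegative because it is at least $f(k+\vc y)$. Hence $\bar f$ has a circuit. Let $f_{i,j}$ be $f$ with its $i$th input fixed to $j$, which has a circuit by induction. We claim that
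\[
f(\x)=\min\Bigl(\bar f(\x),\ \min_{1\le i\le d,\ 0\le j<k}\bigl(f_{i,j}(\x)+[(x_i-j)^+>0]\,\bar f(\x)\bigr)\Bigr).
\]
Since $f$ is increasing, we have $\bar f\ge f$, and $f_{i,j}(\x)\ge f(\x)$ when $x_i\le j$. So every term is at least $f(\x)$. If $\x\ge k$, the first term equals $f(\x)$. If some $x_i<k$, the term with $j=x_i$ does.
\end{proof}

\subsection{The Ledger}

For the rest of this section, $f$ is orthant-affine, and $k,F,a_1,\dots,a_d$ are as in Lemma~\ref{lem:normal}. Let $H\ge1$ bound all values of $F$ and the $a_i$. For the input $\x$, let $\s=\min(\x,k)$.

We treat the leader and the input molecules as $n$ \emph{agents}, which change state but are never created or destroyed. An agent that starts as $X_i$ has \emph{type} $i$. Each pair of agents meets at rate $1/n$, and the outcome of a meeting may be random. This describes a bimolecular CRN whose species are the states and whose rate constants are the probabilities of the outcomes. The leader begins with the reaction $L\to L'+S$, where $L'$ is its first working state and $S$ is a single molecule that is not an agent.

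Each agent stores a vector $\sigma\in\{0,\dots,k\}^d$, initially zero; a \emph{flag}, initially down; and a \emph{balance} $\eta\in\{0,\dots,H\}$, initially zero. Each input agent is either \emph{free}, as it is initially, or holds a \emph{rank} in $\{1,\dots,k\}$. The \emph{quota} of an agent is
\[
h=\begin{cases}
F(\sigma)&\text{if it is the leader and its flag is up,}\\
a_i(\sigma)&\text{if it is free, has type $i$, and its flag is up,}\\
0&\text{otherwise.}
\end{cases}
\]
The rules are as follows.
\begin{enumerate}
\item[(L1)] When two agents meet, both take the maximum of their vectors $\sigma$, and both raise their flags if either flag is up. If they have the same type and hold the same rank, one of them becomes free.
\item[(L2)] When a free agent of type $i$ with $\sigma_i<k$ is \emph{ordered to settle}, it increments $\sigma_i$ and takes the new value as its rank. All other agents ignore such orders.
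\item[(L3)] An agent with $\eta<h$ has a reaction of order one that produces a $Y$ and increments $\eta$. An agent with $\eta>h$ has a reaction that consumes a $Y$ and decrements $\eta$. Both have rate constant $1$.
\item[(L4)] The leader reacts with $S$, with rate constant $1$, to enter \emph{backup mode} permanently. It then raises its flag, and it orders every agent that it subsequently meets to settle, after applying (L1).
\end{enumerate}
The scheduler will occupy separate state components. It can affect the ledger only by issuing orders to settle during meetings, after (L1), and by raising the leader's flag. Combining a fast fallible process with a rarely triggered backup is an idea from~\cite{AAE,CDS}.

Call a configuration \emph{finished} if every agent has its flag up, $\sigma=\s$ and $\eta=h$, and no two agents of the same type hold the same rank.

\begin{lemma}\label{lem:ledger}
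The following statements hold regardless of what the scheduler does.
\begin{enumerate}
\item[(a)] Every reachable finished configuration is stable and has $f(\x)$ copies of $Y$.
\item[(b)] From every reachable configuration, a finished one is reached in expected time $O(n)$.
\item[(c)] If $f$ is increasing, then every agent always has $\eta\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rules preserve three invariants. The count of $Y$ is the sum of the balances. An agent of type $i$ that holds rank $r$ has $\sigma_i\ge r$. Finally, if any agent has $\sigma_i\ge r\ge1$, then some agent of type $i$ holds rank $r$; here we use that (L1) never frees the last holder of a rank. In particular, every agent always has $\sigma\le\s$.

(a) Suppose that all agents have $\sigma=\s$ and no rank is held twice within a type. By the invariants, type $i$ has exactly $s_i$ holders. It therefore has $(x_i-k)^+$ free agents, and if there are any, they have $\sigma_i=k$. So no vector or rank can change again. Once all flags are up, the quotas are fixed, and they sum to $f(\x)$ by Lemma~\ref{lem:normal}. If also $\eta=h$ for all agents, then (L3) never applies.

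(b) The leader enters backup mode in expected time at most $n+1$. Let $\sigma^*$ be the maximum of all the vectors $\sigma$. It never decreases, so it changes at most $dk$ times. Consider a period during which it does not change.

Information that is passed on at every meeting reaches all agents in expected time at most $\sum_{j=1}^{n-1}n/(j(n-j))=O(\log n)$. So within expected time $O(\log n)$, all agents have their flags up and have $\sigma=\sigma^*$. From then on, an agent that settled would change $\sigma^*$, so no new holders appear. A rank with $j\ge2$ holders of one type loses a holder at rate $\binom j2/n$, so all duplicates vanish in expected time $O(n)$. If now $\sigma^*_i<s_i$ for some $i$, then type $i$ has a free agent, and that agent has $\sigma_i<k$. The leader meets it in expected time $n$, and $\sigma^*$ changes.

Summing over at most $dk+1$ periods, the quotas become fixed as in (a) within expected time $O(n)$. Agents with $\eta<h$ then reach their quotas in expected time $O(\log n)$. Let $j$ be the sum of $(\eta-h)^+$ over all agents. There are at least $j$ copies of $Y$ and at least $j/H$ agents with $\eta>h$. Hence $j$ decreases at rate at least $j^2/(Hn)$, and it reaches zero in expected time $O(n)$.

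(c) It suffices to show that quotas never decrease. Vectors only grow, flags are never lowered, and $F$ and the $a_i$ are increasing. An agent settles only when $\sigma_i<k$, in which case its quota is already $0$. An agent that is freed also had quota $0$.
\end{proof}

\subsection{The Scheduler}

A \emph{round program} is a finite-state randomized program that the agents run in synchronous rounds. On entering a round, each agent updates its state and chooses a message consisting of a fixed number of bits. The update may depend on the bitwise OR of all messages of the previous round. Round $0$ is the initial round, and its messages are zero.

Call a time interval \emph{mixing} if, for every two agents $a$ and $b$, it contains a chain of meetings at increasing times that leads from $a$ to $b$. The next lemma is a form of the phase clock of~\cite{AAE}. We prove it in Appendix~\ref{app:clock} in order to have exactly the statement that we need.

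\begin{lemma}\label{lem:rounds}
Every round program has a finite-state implementation by agents with a leader, in which nothing changes before the leader starts and the following holds for any $R=O(\log n)$. There is an event of probability $1-O(1/n)$, determined by the meeting times alone, on which rounds $1,\dots,R$ are executed faithfully within time $O(\log^2n)$ of the start, and each of these rounds has a mixing interval during which all agents are in that round.
\end{lemma}

Our scheduler is the following round program, which elects by coin tossing in the manner of~\cite{GS21}. After round $0$ it runs $dk$ \emph{stages}, $k$ for each type, in a fixed order. At the start of a stage for type $i$, the free agents of type $i$ become \emph{candidates} and all $n$ agents become \emph{alive}. The stage consists of election rounds followed by one closing round.
\begin{itemize}
\item In an \emph{election round}, each candidate tosses a fair coin, and each alive agent stays alive with probability $9/10$. The message has two bits, saying whether the agent is a candidate with heads and whether it is still alive. If some candidate had heads, the candidates with tails withdraw. If some agent is still alive, another election round follows.
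\item Otherwise the \emph{closing round} follows. On entering it, each remaining candidate orders itself to settle.
\end{itemize}
On entering the round after the last stage, the leader raises its flag. The program does nothing further.

\begin{lemma}\label{lem:fast}
With this scheduler, a finished configuration is reached from $\init(\x)$ in expected time $O(\log^2n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ledger}(b) we may assume that $n$ is large. The reaction $L\to L'+S$ takes expected time $1$, and nothing changes before it. We measure time from that reaction.

Draw all coins in advance, for every agent, stage and round within the stage. Put $r_0=\lceil3\log_2n\rceil$ and $r_1=\lceil19\ln n\rceil$. In a faithful execution of a stage:
\begin{itemize}
\item there are more than $r_1$ election rounds with probability at most $n(0.9)^{r_1}\le1/n$;
\item there are fewer than $r_0$ with probability at most $(1-0.9^{r_0})^n\le\exp(-0.9\sqrt n)$;
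\item some two agents have the same first $r_0$ fair coins with probability at most $n^22^{-r_0}\le1/n$.
\end{itemize}
So with probability $1-O(1/n)$ none of these events occurs in any stage. Assume this, and assume the event of Lemma~\ref{lem:rounds} with $R=dk(r_1+1)+1$. Suppose also for the moment that the leader does not react with $S$.

An election round never removes all candidates, and two candidates whose coins differ do not both survive it. So a stage that starts with a candidate ends with exactly one. By induction on $t$, after the $t$th stage for type $i$, each of the ranks $1,\dots,\min(x_i,t)$ has exactly one holder of type $i$, and all agents have $\sigma_i=\min(x_i,t)$. Indeed, if $x_i<t$ there are no candidates and nothing changes. If $x_i\ge t$, the winner has $\sigma_i=t-1<k$ and takes rank $t$, and the new value of $\sigma_i$ spreads during the mixing interval of the closing round.

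After the last stage, all agents therefore have $\sigma=\s$, and there are no duplicate ranks. The flag spreads during the next round. Each agent then has to produce at most $H$ outputs. With probability at least $1-H/n$, none of these at most $Hn$ exponential waiting times exceeds $2\ln n$.

Thus there is a time $\tau=O(\log^2n)$ by which the configuration is finished, unless an event of probability $O(1/n)$ occurs or the leader reacts with $S$ before time $\tau$. The latter has probability at most $\tau/n$. By Lemma~\ref{lem:ledger}(b), the expected time is at most
\[
1+\tau+\bigl(O(1/n)+\tau/n\bigr)\cdot O(n)=O(\log^2n).\qedhere
\]
\end{proof}

We can now collect the upper bounds.

\medskip\noindent\textbf{Theorems \ref{thm:main} and \ref{thm:general} (upper bounds).}
\emph{Every orthant-affine function is stably computed in time $O(\log^2n)$, by an output-oblivious CRN if the function is increasing. Every output-oblivious function is stably computed in time $O(n)$ by an output-oblivious CRN.}

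\begin{proof}
The ledger and scheduler form a bimolecular CRN with at most $(H+1)n+1$ molecules. It stably computes $f$ by Lemma~\ref{lem:ledger}(a,b), and it does so in time $O(\log^2n)$ by Lemma~\ref{lem:fast}. If $f$ is increasing, then by Lemma~\ref{lem:ledger}(c) the reactions that consume $Y$ are never applicable. Deleting them makes the CRN output-oblivious. The last statement is Lemma~\ref{lem:linear}.
\end{proof}

\section{Proof of Necessity in Theorem \ref{thm:main}}\label{sec:nec}

This section applies to all CRNs with a leader, whether or not they are output-oblivious. Section~\ref{sec:bottle} reduces the time bound to a property of executions. Section~\ref{sec:merge} shows how to merge executions that share one leader. Section~\ref{sec:proof} contains the main argument.

\subsection{Bottlenecks}\label{sec:bottle}

Following~\cite{CCDS,DS}, call a step from $\vc c$ a \emph{$b$-bottleneck} if at least two of its reactant molecules belong to species whose count in $\vc c$ is at most $b$. The two molecules may be of the same species.

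\begin{lemma}\label{lem:slow}
For every CRN and every $b\ge 1$ there is an $\varepsilon>0$ with the following property. If every computation on $\x$ contains a $b$-bottleneck, then the expected stabilization time on $\x$ is at least $\varepsilon n$.
\end{lemma}

\begin{proof}
A reaction of order $m\ge2$ that is a $b$-bottleneck in $\vc c$ has rate at most $\kappa b^2\|\vc c\|^{m-2}n^{1-m}$. Either $m=2$ or $\|\vc c\|=O(n)$, so in every reachable configuration the total rate of $b$-bottlenecks is at most $C/n$ for some constant $C>0$. The probability that one occurs by time $n/(2C)$ is thus at most $1/2$, and we may take $\varepsilon=1/(4C)$.
\end{proof}

\subsection{Merging Executions}\label{sec:merge}

We use the lemmas of Dickson~\cite{Dickson} and Higman~\cite{Higman} in the following combined form. Let $Q$ be a finite set, and order the letters in $\N^\spec\times Q$ by $(\vc c,q)\le(\vc c',q')$ if $\vc c\le\vc c'$ and $q=q'$. A word $w$ \emph{embeds} in a word $w'$ if there is a strictly increasing map $\pi$ of positions with $w_t\le w'_{\pi(t)}$ for all $t$. Then every infinite sequence of finite words has an infinite subsequence in which each word embeds in all later ones.

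The next lemma is a version of run amalgamation~\cite{Jancar,LS} with marked positions. It lets us spend the additional input of a larger execution to obtain the additional molecules that this execution has at a chosen moment, and keep those molecules until the end.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $\exec_1,\exec_2,\dots$ be executions, where $\exec_m$ leads from $\vc i_m$ to $\vc o_m$. Suppose that each $\exec_m$ has $q$ marked positions, not necessarily distinct, with configurations $\vc c^1_m,\dots,\vc c^q_m$. After passing to an infinite subsequence and renumbering, we have $\vc i_m\ge\vc i_1$ and $\vc c_m^\ell\ge\vc c_1^\ell$ for all $m$ and $\ell$, and for all indices $m_1,\dots,m_q$,
\[
\vc i_1+\sum_{\ell=1}^q(\vc i_{m_\ell}-\vc i_1)\ \reach\ \vc o_1+\sum_{\ell=1}^q(\vc c^\ell_{m_\ell}-\vc c^\ell_1).
\]
\end{lemma}

\begin{proof}
Give the first position of each execution an additional mark. Encode an execution as a word with one letter per position. The letter records the configuration, the reaction applied to it (or a blank at the last position), and the set of marks at that position. Pass to a subsequence in which $\exec_1$ embeds in every $\exec_m$. Each mark occurs once in each word, so the embeddings send marked positions to the corresponding marked positions. This gives the stated inequalities.

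Let $\vc c_0,\dots,\vc c_N$ be the configurations of $\exec_1$. Call a sequence $\vc v_0,\dots,\vc v_N\in\N^\spec$ a \emph{lift} if
\[
\vc c_t+\vc v_{t-1}\reach\vc c_t+\vc v_t\qquad\text{for }1\le t\le N.
\]
Lifts have three properties.
\begin{enumerate}
\item[(i)] A lift yields $\vc c_0+\vc v_0\reach\vc c_N+\vc v_N$. To see this, alternate the steps of $\exec_1$ with the displayed executions.
\item[(ii)] The sum of two lifts is a lift, since $\vc c_t+\vc v_{t-1}+\vc v'_{t-1}\reach\vc c_t+\vc v_t+\vc v'_{t-1}\reach\vc c_t+\vc v_t+\vc v'_t$.
\item[(iii)] If $(\vc v_t)$ is a lift and $\tau$ is a position, then $(\vc v_{\min(t,\tau)})$ is a lift.
\end{enumerate}

Let $\pi$ embed $\exec_1$ in $\exec_m$, whose configurations are $\vc c'_0,\vc c'_1,\dots$, and put $\vc v_t=\vc c'_{\pi(t)}-\vc c_t\ge\vc 0$. At position $\pi(t-1)$, the execution $\exec_m$ applies the same reaction as $\exec_1$ does at position $t-1$. It therefore moves from $\vc c_{t-1}+\vc v_{t-1}$ to $\vc c_t+\vc v_{t-1}$, and it goes on to reach $\vc c_t+\vc v_t$ at position $\pi(t)$. So $(\vc v_t)$ is a lift.

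Applying (iii) at the $\ell$th marked position gives a lift that begins with $\vc i_m-\vc i_1$ and ends with $\vc c_m^\ell-\vc c_1^\ell$. Take this lift with $m=m_\ell$ for each $\ell$, add the lifts using (ii), and apply (i).
\end{proof}

\subsection{Proof of Necessity}\label{sec:proof}

The main lemma says that if bottlenecks can be avoided along a ray, then at some point of the ray the CRN can respond affinely to extra input. The order in which we treat the species follows the transition ordering lemma of~\cite{CCDS,DS}.

\begin{lemma}\label{lem:surgery}
Fix a ray $\{\x^0+\alpha\vc u:\alpha\in\N\}$ and indices $i,j$ with $u_i,u_j>0$. Let $\Theta=\{\vc 0,\e_i,\e_j,\e_i+\e_j\}$. Suppose that for each $m\ge1$ there is an execution $\exec_m$ with no $m$-bottleneck from $\vc i_m=\init(\x^0+\alpha_m\vc u)$ to some configuration $\vc o_m$, where $\alpha_m\to\infty$. Then there are a point $\x^*$ of the ray and configurations $\vc w(\dl)$, for $\dl\in\Theta$, such that
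\begin{enumerate}
\item[(a)] $\init(\x^*+\dl)\reach\vc w(\dl)$ for all $\dl\in\Theta$;
\item[(b)] there is an $m$ with $\vc w(\dl)\le\vc o_m$ for all $\dl\in\Theta$; and
\item[(c)] $\vc w(\e_i+\e_j)-\vc w(\e_i)-\vc w(\e_j)+\vc w(\vc 0)=\vc 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will pass to infinite subsequences and renumber finitely many times. This preserves the hypotheses. First arrange that, for each species, its count in $\vc o_m$ is either independent of $m$ or tends to infinity. Let $D_0$ be the set of species of the second kind.

\medskip\noindent\textbf{Finding absorbing reactions.}
We construct sets of species $D_0\subset D_1\subset\dots\subset D_q$ with $D_\ell=D_{\ell-1}\cup\{A_\ell\}$ and $X_i,X_j\in D_q$. For each $\ell\ge1$ we also find a reaction $\rho_\ell$ and a marked configuration $\vc c_m^\ell$ of each $\exec_m$, with the following properties.
\begin{enumerate}
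\item[(P1)] The reaction $\rho_\ell$ has the form $A_\ell+\vc b_\ell\to\vc p_\ell$, where $\vc b_\ell$ and $\vc p_\ell$ are supported on $D_{\ell-1}$. Either vector may be zero.
\item[(P2)] The restriction of $\vc c_m^\ell$ to the species outside $D_{\ell-1}$ does not depend on $m$.
\item[(P3)] For every species $Z$ in the support of $\vc b_\ell$, we have $\vc c_m^\ell(Z)\to\infty$ as $m\to\infty$.
\end{enumerate}
These properties are preserved by passing to further subsequences.

Suppose that $D_{\ell-1}$ does not yet contain both $X_i$ and $X_j$. Call a molecule \emph{outside} if its species is not in $D_{\ell-1}$. Since $D_0\subseteq D_{\ell-1}$, the number $\beta$ of outside molecules in $\vc o_m$ does not depend on $m$. For large $m$, the configuration $\vc i_m$ has more than $\beta$ outside molecules, because $u_i,u_j>0$. For such $m$, mark the last configuration of $\exec_m$ that has more than $\beta$ outside molecules, and call it $\vc c_m^\ell$.

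The step that leaves $\vc c_m^\ell$ lowers the number of outside molecules to at most $\beta$. Hence $\vc c_m^\ell$ has at most $\beta+\omega$ outside molecules, where $\omega$ is the largest order of a reaction. Let $m\ge\beta+\omega$. The step is not an $m$-bottleneck, so it has at most one outside reactant molecule. Since it lowers the number of outside molecules, it has exactly one, and it has no outside product. The species of this reactant has count at most $m$, so the species of every other reactant has count greater than $m$.

There are only finitely many possibilities for the reaction and for the outside part of $\vc c^\ell_m$. Pass to a subsequence on which both are constant. Let $\rho_\ell$ be the reaction and $A_\ell$ the species of its outside reactant. Then (P1)--(P3) hold. Each repetition adds a species, so the construction ends after $q\le|\spec|$ repetitions.

\medskip\noindent\textbf{Absorbing the extra input.}
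Apply Lemma~\ref{lem:merge} with these marks. For $\dl\in\Theta$, let $\vc z_q(\dl)=\init(\dl)-\init(\vc 0)$ be the vector of extra input molecules. It is supported on $D_q$.

We now define $\vc z_{\ell-1}$ from $\vc z_\ell$ for $\ell=q,q-1,\dots,1$. Suppose that each $\vc z_\ell(\dl)$ is nonnegative and supported on $D_\ell$, and let $N_\ell(\dl)$ be its count of $A_\ell$. By (P3), we can choose $m_\ell$ so large that the nonnegative vector
\[
\vc y_\ell=\vc c^\ell_{m_\ell}-\vc c^\ell_1
\]
satisfies $\vc y_\ell\ge N_\ell(\dl)\,\vc b_\ell$ for all $\dl\in\Theta$. By (P2), $\vc y_\ell$ is supported on $D_{\ell-1}$. Starting from $\vc z_\ell(\dl)+\vc y_\ell$, we can therefore apply $\rho_\ell$ exactly $N_\ell(\dl)$ times, obtaining
\begin{equation}\label{eq:drain}
\vc z_{\ell-1}(\dl)=\vc z_\ell(\dl)+\vc y_\ell+N_\ell(\dl)\,(\vc p_\ell-\vc b_\ell-A_\ell).
\end{equation}
By (P1), this configuration has no $A_\ell$ and is supported on $D_{\ell-1}$. Chaining these executions gives
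\begin{equation}\label{eq:chain}
\vc z_q(\dl)+\vc y_1+\dots+\vc y_q\reach\vc z_0(\dl).
\end{equation}

Put $\vc w(\dl)=\vc o_1+\vc z_0(\dl)$ and
\[
\x^*=\x^0+\Bigl(\alpha_1+\sum_{\ell=1}^q(\alpha_{m_\ell}-\alpha_1)\Bigr)\vc u.
\]
The point $\x^*$ is on the ray, since $\vc i_m\ge\vc i_1$ implies $\alpha_m\ge\alpha_1$. Also $\init(\x^*)=\vc i_1+\sum_\ell(\vc i_{m_\ell}-\vc i_1)$, because the leaders cancel in each difference. Lemma~\ref{lem:merge} and \eqref{eq:chain} give
\[
\init(\x^*+\dl)=\init(\x^*)+\vc z_q(\dl)\ \reach\ \vc o_1+\sum_\ell\vc y_\ell+\vc z_q(\dl)\ \reach\ \vc w(\dl),
\]
which is (a). Each $\vc w(\dl)$ agrees with every $\vc o_m$ outside $D_0$, and $\vc o_m$ tends to infinity on $D_0$. This gives (b). Finally, $\vc z_q(\dl)$ is linear in $\dl$. In \eqref{eq:drain}, the vector $\vc y_\ell$ does not depend on $\dl$ and $N_\ell(\dl)$ is a coordinate of $\vc z_\ell(\dl)$. So each $\vc z_\ell(\dl)$ is an affine function of $\dl$, and (c) follows.
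\end{proof}

The remaining parts of both theorems now follow.

\medskip\noindent\textbf{Theorems \ref{thm:main} and \ref{thm:general} (lower bounds).}
\emph{If a CRN with a leader stably computes a function $f$ that is not orthant-affine, then it needs time $\Omega(n)$. Consequently, a function computed in time $o(n)$ is orthant-affine, and it is also increasing if the CRN is output-oblivious.}

\begin{proof}
The function $f$ is semilinear, so Lemma~\ref{lem:ray} gives $i,j$ and a ray on which $\Delta_{ij}f$ never vanishes. We claim that there is a $b\ge1$ such that, for all $\alpha\ge b$, every computation on $\x^0+\alpha\vc u$ contains a $b$-bottleneck. Lemma~\ref{lem:slow} then gives the time bound.

If the claim fails, then for each $m$ there are $\alpha_m\ge m$ and a computation on $\x^0+\alpha_m\vc u$ with no $m$-bottleneck. Apply Lemma~\ref{lem:surgery}. Each $\vc o_m$ is stable, so each $\vc w(\dl)$ is stable by (b) and \eqref{eq:down}. By (a), $\vc w(\dl)$ then has $f(\x^*+\dl)$ copies of $Y$. The $Y$-coordinate of (c) says that $\Delta_{ij}f(\x^*)=0$, contradicting the choice of the ray.

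The last assertion follows from Theorem~\ref{thm:shd}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Convergence and stabilization times coincide for output-oblivious CRNs, so the lower bound follows from Theorem~\ref{thm:main}(b). The $O(\log^5n)$ bound on convergence time holds for all semilinear functions~\cite{CDS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pred}]
A population protocol is a CRN in which each reaction has two reactants and two products, and its expected parallel time agrees with our expected time up to a constant factor. Each species casts a vote. A configuration is now called stable if all configurations reachable from it are unanimous for the same answer. Lemmas~\ref{lem:slow}--\ref{lem:surgery} do not depend on the output convention.

The indicator function $f$ of the predicate is semilinear~\cite{AAER,CDS}. It is not orthant-affine, since a bounded affine function on a cell is constant. Argue as in the preceding proof of the lower bounds. The configurations $\vc w(\dl)$ are nonempty and lie below a single stable configuration $\vc o_m$. By additivity they are all stable with the same answer as $\vc o_m$. Thus $f(\x^*+\dl)$ is the same for all $\dl\in\Theta$, and again $\Delta_{ij}f(\x^*)=0$.
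\end{proof}

\section{Conclusions and Future Work}

We have shown that each output-oblivious function can either be computed in time $O(\log^2n)$ or has optimal time $\Theta(n)$, and that the first case consists of the increasing orthant-affine functions. Orthant-affine functions are also exactly those on which an unrestricted CRN with a leader can stabilize in sublinear time.

We have not shown that $O(\log^2n)$ is optimal. Linear functions with coefficients in $\N$ take only $O(\log n)$ time, and it would be interesting to know whether $(x_1-1)^+$ requires more when a second input is present.

Our lower bound also covers leaderless CRNs, but our fast construction relies on the leader. Without one, even the orthant-affine function $(x-1)^+$ needs linear time~\cite{BDS}. It remains to determine which of the leaderless output-oblivious functions of~\cite{HCC} are fast. Another direction is to make the lower bound quantitative. Our use of Higman's lemma gives no explicit dependence on the number of species, which would be needed to treat protocols whose number of states grows with $n$.

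\begin{thebibliography}{99}

\bibitem{AAEGR} D.~Alistarh, J.~Aspnes, D.~Eisenstat, R.~Gelashvili, and R.~L. Rivest. Time-space trade-offs in population protocols. In \emph{SODA}, 2017.

\bibitem{AADFP} D.~Angluin, J.~Aspnes, Z.~Diamadi, M.~J. Fischer, and R.~Peralta. Computation in networks of passively mobile finite-state sensors. \emph{Distributed Computing}, 18(4), 2006.

\bibitem{AAE} D.~Angluin, J.~Aspnes, and D.~Eisenstat. Fast computation by population protocols with a leader. \emph{Distributed Computing}, 21(3), 2008.

\bibitem{AAER} D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert. The computational power of population protocols. \emph{Distributed Computing}, 20(4), 2007.

\bibitem{BDS} A.~Belleville, D.~Doty, and D.~Soloveichik. Hardness of computing and approximating predicates and functions with leaderless population protocols. In \emph{ICALP}, 2017. Full version: arXiv:1811.01235.

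\bibitem{CKRS} C.~Chalk, N.~Kornerup, W.~Reeves, and D.~Soloveichik. Composable rate-independent computation in continuous chemical reaction networks. In \emph{CMSB}, 2018.

\bibitem{CCDS} H.-L. Chen, R.~Cummings, D.~Doty, and D.~Soloveichik. Speed faults in computation by chemical reaction networks. \emph{Distributed Computing}, 30(5), 2017.

\bibitem{CDS} H.-L. Chen, D.~Doty, and D.~Soloveichik. Deterministic function computation with chemical reaction networks. \emph{Natural Computing}, 13(4), 2014.

\bibitem{CHC} B.~Chugg, H.~Hashemi, and A.~Condon. Output-oblivious stochastic chemical reaction networks. In \emph{OPODIS}, 2018. arXiv:1812.04401.

\bibitem{Dickson} L.~E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{American Journal of Mathematics}, 35(4), 1913.

\bibitem{DH} D.~Doty and M.~Hajiaghayi. Leaderless deterministic chemical reaction networks. \emph{Natural Computing}, 14(2), 2015.

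\bibitem{DS} D.~Doty and D.~Soloveichik. Stable leader election in population protocols requires linear time. \emph{Distributed Computing}, 31(4), 2018.

\bibitem{GS21} L.~G\k{a}sieniec and G.~Stachowiak. Enhanced phase clocks, population protocols, and fast space optimal leader election. \emph{Journal of the ACM}, 68(1), 2021.

\bibitem{GS66} S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific Journal of Mathematics}, 16(2), 1966.

\bibitem{HCC} H.~Hashemi, B.~Chugg, and A.~Condon. Composable computation in leaderless, discrete chemical reaction networks. In \emph{DNA 26}, LIPIcs 174, 2020.

\bibitem{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proceedings of the London Mathematical Society}, s3-2, 1952.

\bibitem{Jancar} P.~Jan\v{c}ar. Decidability of a temporal logic problem for Petri nets. \emph{Theoretical Computer Science}, 74(1), 1990.

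\bibitem{LS} J.~Leroux and S.~Schmitz. Demystifying reachability in vector addition systems. In \emph{LICS}, 2015.

\bibitem{SHD} E.~E. Severson, D.~Haley, and D.~Doty. Composable computation in discrete chemical reaction networks. In \emph{PODC}, 2019. arXiv:1903.02637.

\end{thebibliography}

\appendix

\section{Proof of Lemmas \ref{lem:normal} and \ref{lem:ray}}\label{app:structure}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Let $F(\s)=f(\s)$. Let $a_i(\s)=f(\s+\e_i)-f(\s)$ if $s_i=k$, and $a_i(\s)=0$ otherwise. The cell of $\s$ consists of the points $\s+\sum_{i:s_i=k}t_i\e_i$ with $t_i\in\N$, and $f$ is affine there. This gives the formula. If $s_i=k$, then $f(\s+t\e_i)=F(\s)+t\,a_i(\s)$ is nonnegative for all $t\in\N$, so $a_i(\s)\ge0$.

Now let $f$ be increasing and $\s\le\s'$. Clearly $F(\s)\le F(\s')$. If $s_i<k$, then $a_i(\s)=0\le a_i(\s')$. If $s_i=k$, then $s_i'=k$ and $F(\s)+t\,a_i(\s)\le F(\s')+t\,a_i(\s')$ for all $t\in\N$. Hence $a_i(\s)\le a_i(\s')$.
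\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ray}]
Let $E_{ij}=\{\x:\Delta_{ij}f(\x)\ne0\}$. Suppose that for some $k\ge1$, no set $E_{ij}$ contains a point with $x_i,x_j\ge k$. Consider the cell of any $\s$, and an index $i$ with $s_i=k$. On this cell, the difference $f(\x+\e_i)-f(\x)$ is unchanged by a step in any direction $\e_j$ with $s_j=k$, so it is constant. Thus $f$ is affine on every cell, contrary to assumption.

Hence $\min(x_i,x_j)$ is unbounded on some $E_{ij}$. This set is definable in Presburger arithmetic, so it is a finite union of linear sets. On one of them, say $\x^0+\N\vc u_1+\dots+\N\vc u_r$, the quantity $\min(x_i,x_j)$ is unbounded. Then $\vc u=\vc u_1+\dots+\vc u_r$ has $u_i,u_j>0$, and the ray from $\x^0$ in direction $\vc u$ lies in $E_{ij}$.
\end{proof}

\section{Proof of Lemma \ref{lem:gates}}\label{app:gates}

\begin{proof}
We write $U$ or $U_i$ for inputs and $W$ for the output. All rate constants are $1$. In each construction the number of molecules is bounded by an affine function of the input.

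\medskip\noindent\textbf{Constants and sums.} Use $L\to cW$ for the constant $c$, and $U_1\to W$, $U_2\to W$ for the sum. These finish in expected time $O(\log n)$.

\medskip\noindent\textbf{Minimum.} Use $U_1+U_2\to W$. When $j$ reactions remain, the rate is at least $j^2/n$. The expected time is at most $\sum_j n/j^2=O(n)$.

\medskip\noindent\textbf{The function $[y_1>0]\,y_2$.} Use $U_1+U_2\to2U_1+W$. If $y_1=0$, nothing happens. Otherwise every $U_2$ is eventually converted and yields one $W$. Once all inputs have arrived, the total count $N$ of $U_1$ and $U_2$ is constant. The expected time is at most $\sum_{j=1}^{N-1}n/(j(N-j))\le n$.

\medskip\noindent\textbf{The function $(y-k)^+$.} For $k=0$ use $U\to W$. For $k\ge1$ use tokens $T_1=U,T_2,\dots,T_k$ and the reactions
\[
T_a+T_b\to T_{\min(a+b,k)}+(a+b-k)^+\,W\qquad(1\le a\le b\le k).
\]
The sum of the token indices and the number of outputs produced is conserved. Once an output has been produced, a token $T_k$ is always present. The reactions stop when at most one token remains, and at that point $(y-k)^+$ outputs have been produced. With $j\ge2$ tokens the total rate is $\binom j2/n$, so the expected time is $O(n)$.

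\medskip\noindent\textbf{Quilt-affine functions.} Let $g\ge0$ be quilt-affine, with gradient $\nabla$ and period $p$. We may assume that $p\ge2$. Use tokens $T_{\vc r}$ and leader states $L_{\vc a}$, indexed by $\{0,\dots,p-1\}^d$, and let $\oplus$ denote addition modulo $p$. The reactions are
\begin{align*}
L&\to L_{\vc 0}+g(\vc 0)\,W,\\
U_i&\to T_{\e_i},\\
T_{\vc r}+T_{\vc r'}&\to T_{\vc r\oplus\vc r'}+\nabla\cdot\bigl(\vc r+\vc r'-(\vc r\oplus\vc r')\bigr)\,W,\\
L_{\vc a}+T_{\vc r}&\to L_{\vc a\oplus\vc r}+\bigl(g(\vc a+\vc r)-g(\vc a)\bigr)\,W.
\end{align*}
The coefficients are nonnegative integers, because $g$ is increasing and integer-valued, and $g(\vc y+\vc v)-g(\vc y)=\nabla\cdot\vc v$ for $\vc v\in p\N^d$.

Let $\vc z$ be the sum of the token indices plus the vector of inputs not yet converted, including those that have yet to arrive. Let $w$ be the number of outputs produced and $L_{\vc a}$ the state of the leader. Before the first reaction above has occurred, take $\vc a=\vc 0$ and include its $g(\vc 0)$ outputs in $w$. The quantity
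\[
w+g(\vc a+\vc z)-g(\vc a)
\]
is conserved, since the increments of $g$ are periodic. It equals $g(\vc y)$ initially, where $\vc y$ is the total input. When the reactions stop we have $\vc z=\vc 0$, so $w=g(\vc y)$.

The reactions of order one finish in expected time $O(\log n)$. After that, when $j$ tokens remain, any two of the $j+1$ molecules comprising the tokens and the leader can react, and every such reaction removes a token. The expected time is at most $\sum_{j\ge1} n/\binom{j+1}2=2n$.
\end{proof}

\section{Proof of Lemma \ref{lem:rounds}}\label{app:clock}

\begin{proof}
We may assume that $n$ is large. Put $K=67$, $M=3K$, $\lambda=32\ln n$ and $J=M(R+1)$. We first describe a clock with unboundedly many phases, and reduce it to finitely many states at the end.

All agents start in phase $0$. When agents in different phases meet, the one behind adopts the phase of the other. When the leader meets an agent that is already in the leader's phase, the leader advances by one. Thus no agent is ever ahead of the leader. Let $t_j$ be the time at which the leader enters phase $j$, with $t_0=0$.

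\medskip\noindent\textbf{Mixing.}
The time $T$ for chains of meetings from a given agent to reach everyone is a sum of independent exponential variables with rates $\mu_j=j(n-j)/n\ge1/2$, for $1\le j<n$. Using $(1-y)^{-1}\le e^{2y}$ for $0\le y\le1/2$, we obtain
\[
\mathbb E\,e^{T/4}=\prod_{j=1}^{n-1}\Bigl(1-\frac1{4\mu_j}\Bigr)^{-1}\le\exp\Bigl(\sum_{j=1}^{n-1}\frac1{2\mu_j}\Bigr)=\exp\Bigl(\sum_{j=1}^{n-1}\frac1j\Bigr)\le en.
\]
So $\Pr[T>\lambda/2]\le en^{-3}$, and a fixed interval of length $\lambda/2$ fails to be mixing with probability at most $en^{-2}$. Divide $[0,2\lambda(J+1)]$ into $4(J+1)$ such intervals. With probability $1-O(1/n)$ they are all mixing, and then so is every subinterval of length $\lambda$.

On this event, induction on $j$ shows that for $0\le j\le J$,
\begin{equation}\label{eq:upper}
\text{all agents have phase at least $j$ by time $t_j+\lambda$,}\qquad\text{and}\qquad t_{j+1}\le t_j+2\lambda.
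\end{equation}
For the second statement, if the leader is still in phase $j$ at time $t_j+\lambda$, then everyone is in phase $j$. The leader then advances at its next meeting, which occurs within a further time $\lambda$.

\medskip\noindent\textbf{Few phases are short.}
Call a phase $j\ge1$ \emph{short} if $t_{j+1}-t_j<\frac12\ln n$. At time $t_j$ only the leader is in phase $j$. The expected number of agents reached from the leader by chains of meetings during the next $t$ time units is at most $e^t$, because each agent has meetings at total rate less than $1$. The leader can advance only by meeting an agent that has already been reached. So, conditioned on the history up to $t_j$, phase $j$ is short with probability at most
\[
\int_0^{(\ln n)/2}\frac{e^t}{n}\,dt\le n^{-1/2}.
\]
Any four given phases are therefore all short with probability at most $n^{-2}$. By a union bound, with probability $1-O(1/n)$ there are at most three short phases among $j,\dots,j+K-1$ for every $1\le j\le J$. In that case
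\begin{equation}\label{eq:lower}
t_{j+K}-t_j\ge\tfrac12(K-3)\ln n=\lambda\qquad(1\le j\le J).
\end{equation}

\medskip\noindent\textbf{Rounds.}
Assume both events, which depend only on the meeting times. By \eqref{eq:upper} and \eqref{eq:lower}, up to time $t_J\le2\lambda J=O(\log^2n)$ no agent is more than $K$ phases behind the leader.

Let round $r$ consist of the phases $rM,\dots,(r+1)M-1$. Since $K<M$, no agent skips a round. Each agent has a message register. On entering a round, it uses the register as the OR of the previous round's messages, performs the program's update, and replaces the register by its new message. At a meeting, the agents first equalize their phases and then both take the OR of their registers. Only after this does the leader advance, if the clock rule calls for it. Thus messages from different rounds are never combined.

For $1\le r\le R$, all agents are in round $r$ from time $t_{rM+K}$ until time $t_{rM+3K}$. By \eqref{eq:lower} this interval has length at least $2\lambda$, so it contains a mixing interval. Every agent therefore leaves round $r$ with the correct OR.

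\medskip\noindent\textbf{Finitely many states.}
Store phases modulo $M$. An agent regards another as ahead if the other's phase minus its own is congruent to one of $1,\dots,K$, and it enters a new round when its stored phase wraps around. If two stored phases differ and neither agent is ahead, the meeting leaves the scheduler's components unchanged. Since $M>2K$, this implementation agrees with the unbounded clock as long as all phases are within $K$ of one another. On the two events above, that holds up to time $t_J$. Before the leader starts, all agents are in phase $0$ with zero registers, so their meetings change nothing.
\end{proof}

\end{document}
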